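\documentclass[a4paper,10pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\SA}{\operatorname{SNA}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{On the size of the set of strongly norm attaining Lipschitz maps}
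\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\SA(M,Y)$ be the set of Lipschitz maps from a complete pointed metric space $M$ to a Banach space $Y$ which strongly attain their norm. We prove that if $M$ is any length space and $Y$ is separable, then $\Lip(M,Y)$ contains an isometric copy $E$ of $\ell_\infty$ such that $\|G+H\|_L=\|G\|_L+\|H\|_L$ for all $G\in\SA(M,Y)$ and $H\in E$. In particular, the constant $1/2$ in the non-density theorem of Cascales, Chiclana, Garc\'ia-Lirola, Mart\'in and Rueda Zoca can be replaced by the optimal constant $1$. For arbitrary $Y$, we show that $\SA(M,Y)$ is nowhere dense if and only if $M$ is a length space, and we find the best porosity constant valid for all range spaces. Finally, for all $M$ and $Y$, the set $\SA(M,Y)$ is weakly sequentially dense, and every Lipschitz map is a sum of three of its elements. Two are not enough.
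\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with how far a Lipschitz map can be from those which attain their Lipschitz constant. Metric spaces will be complete, with at least two points and with a base point $0$. Banach spaces will be real and non-zero. For a map $F$ from a metric space $M$ to a Banach space $Y$, put
\[
\|F\|_L:=\sup_{x\neq y}\frac{\|F(x)-F(y)\|}{d(x,y)}.
\]
The Lipschitz maps with $F(0)=0$ form a Banach space $\Lip(M,Y)$ under this norm. Those for which the supremum is attained are called \emph{strongly norm attaining}, and they form the set $\SA(M,Y)$. Recall also that $M$ is a \emph{length space} if any two points $x,y$ can be joined by curves of length arbitrarily close to $d(x,y)$.

Kadets, Mart\'in and Soloviova \cite{kms} found that $\SA(M,\R)$ is not dense in $\Lip(M,\R)$ when $M$ is geodesic; a sharper estimate for $M=[0,1]$ is in \cite[p.~109]{god}. Cascales, Chiclana, Garc\'ia-Lirola, Mart\'in and Rueda Zoca \cite[Theorem 2.2]{ccgmr} extended the result to all length spaces, by exhibiting a norm-one function at distance at least $1/2$ from $\SA(M,\R)$. Choi, Jung, Lee and Rold\'an \cite[Theorem 2.7 and its proof]{cjlr} then produced an isometric copy of $\ell_\infty$ whose unit sphere consists of such functions. As far as we know, this is the strongest result available for general length spaces. Density also fails for some spaces which are not length spaces, such as fat Cantor sets \cite{ccgmr}, the Euclidean circle \cite{cgmr} and other $C^1$ curves \cite{chi}. In the opposite direction, $\SA(M,\R)$ is always weakly sequentially dense \cite[Theorem 4.1]{ccgmr}.

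Our main result, Theorem \ref{th:main}, is the sharp form of the non-density theorem. If $M$ is a length space, separable or not, and $Y$ is separable, then there is a subspace $E$ of $\Lip(M,Y)$, isometric to $\ell_\infty$, such that
\[
\|G+H\|_L=\|G\|_L+\|H\|_L\qquad\text{for all }G\in\SA(M,Y),\ H\in E.
\]
It follows that the distance from $G+H$ to $\SA(M,Y)$ is exactly $\|H\|_L$. For $G=0$ this replaces $1/2$ by $1$, which cannot be improved because $0\in\SA(M,Y)$. The identity also shows that $\SA(M,Y)$ lies on a Lipschitz graph of infinite codimension. The functions used in \cite{ccgmr,cjlr,kms} are built from compositions with functions of one variable which are constant on many intervals. We need instead functions which are steep almost everywhere along a family of arcs large enough to compute every Lipschitz norm.

Section \ref{sec:category} deals with arbitrary range spaces. Although non-density does not characterise length spaces, nowhere density does: we prove that $\SA(M,Y)$ is porous with constant $1/2$ if $M$ is a length space, and is residual in a non-empty open set otherwise. An example shows that this constant is optimal, and that the separability of $Y$ cannot be dropped from the main theorem. A related characterisation, by the absence of strongly exposing maps, is given by Choi and Jung \cite[Section 2.2]{cj}.

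In Section \ref{sec:weak} we extend the weak density theorem of \cite{ccgmr} to all range spaces. We also prove that every map of norm less than $1-2/n$ is the mean of $n$ strongly norm attaining maps of the unit ball, in analogy with the theorem of Kadison and Pedersen on means of unitaries \cite{kp}. The main theorem shows that $1-2/n$ is optimal.

\subsection{Notation and preliminary results}
We write $B(x,r)$ for closed balls, $M'$ for the set of cluster points of $M$, and $B_X$, $S_X$ for the unit ball and sphere of a Banach space $X$. The Lebesgue measure of $A\subset\R$ is $|A|$, and $s^+=\max\{s,0\}$.

An \emph{arc} is an injective curve $\gamma\colon I_\gamma\to M$, parametrised by arc length on a non-degenerate compact interval. A family of arcs is \emph{$r$-separated} if the images of any two distinct members are at distance at least $r$, and \emph{separated} if this holds for some $r>0$. It is \emph{$\sigma$-separated} if it is a countable union of separated families. We use three standard facts, for which we refer to \cite[Sections 2.4, 2.5 and 2.7]{bbi}.
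\begin{enumerate}[label=(F\arabic*)]
\item Two distinct points joined by a curve of length $\ell$ are joined by an arc of length at most $\ell$. (Take a shortest path inside the image of the curve.)
\item If $\gamma$ is an arc, then $\lim_{s\to t}d(\gamma(s),\gamma(t))/|s-t|=1$ for almost every $t\in I_\gamma$.
\item If the complete space $M$ is not a length space, there are $p\neq q$ and $R>d(p,q)/2$ with $B(p,R)\cap B(q,R)=\emptyset$.
\end{enumerate}

Since McShane's extension theorem is not available for vector-valued maps, we will modify them by means of the familiar logarithmic cut-off.

\begin{lemma}\label{lem:cutoff}
Let $\Gamma\subset M$ be non-empty, let $R,\theta>0$ and $0\leq L\leq1$, and put $\sigma=Re^{-1/\theta}$. Let $F,\Phi$ be $L$-Lipschitz maps from $M$ to a Banach space $X$ with $\|F-\Phi\|\leq\sigma$ on $\Gamma$. Then there is an $(L+3\theta)$-Lipschitz map $\widetilde F\colon M\to X$ such that $\widetilde F(x)=\Phi(x)$ if $d(x,\Gamma)\leq\sigma$, $\widetilde F(x)=F(x)$ if $d(x,\Gamma)\geq R$, and $\|\widetilde F-F\|_\infty\leq3R$.
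\end{lemma}

\begin{proof}
Put $s(x)=\max\{\sigma,d(x,\Gamma)\}$, so that $\|\Phi(x)-F(x)\|\leq3s(x)$. Define $\chi=\theta(\log(R/s))^+$, which takes values in $[0,1]$, and $\widetilde F=(1-\chi)F+\chi\Phi$. Only the Lipschitz estimate needs a proof. If $s(x)\leq s(y)$, write
\begin{multline*}
\widetilde F(x)-\widetilde F(y)=(1-\chi(y))(F(x)-F(y))+\chi(y)(\Phi(x)-\Phi(y))\\
+(\chi(x)-\chi(y))(\Phi(x)-F(x)).
\end{multline*}
The first two terms contribute at most $Ld(x,y)$. The norm of the last one is at most
$3\theta s(x)\log(s(y)/s(x))\leq3\theta(s(y)-s(x))\leq3\theta d(x,y)$.
\end{proof}

\section{The optimal non-density theorem}\label{sec:main}

This section is devoted to the following result.

\begin{theorem}\label{th:main}
Let $M$ be a length space and let $Y$ be a separable Banach space. Then there is a subspace $E$ of $\Lip(M,Y)$, isometrically isomorphic to $\ell_\infty$, such that
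\[
\|G+H\|_L=\|G\|_L+\|H\|_L
\]
for every $G\in\SA(M,Y)$ and every $H\in E$.
\end{theorem}

The proof requires three lemmata. The first provides enough arcs to compute Lipschitz norms, arranged so that they can all be treated in countably many steps. It is immediate for separable $M$. In general we use a well-ordering device in the spirit of Stone's proof of paracompactness \cite{stone}.

\begin{lemma}\label{lem:arcs}
Every length space $M$ has a $\sigma$-separated family $\cA$ of arcs such that
\[
\|f\|_L=\sup_{\gamma\in\cA}\|f\circ\gamma\|_L
\]
for every Lipschitz function $f\colon M\to\R$.
\end{lemma}

\begin{proof}
For $x\neq y$ and $n\in\N$, use (F1) to fix an arc $\gamma_{x,y,n}$ from $x$ to $y$ of length less than $d(x,y)+1/n$. Fix also a countable dense subset $D_{x,y,n}$ of its image. Call $S\subset M$ \emph{saturated} if $D_{x,y,n}\subset S$ for all distinct $x,y\in S$ and all $n$. As $M$ is saturated, it is enough to prove the following claim, which we do by induction on the cardinality of $S$.

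\emph{Claim.} If $S$ is saturated, there is a $\sigma$-separated family $\cA(S)$ of arcs in $\overline S$ such that a Lipschitz function $f\colon M\to\R$ is $1$-Lipschitz on $\overline S$ whenever $\|f\circ\gamma\|_L\leq1$ for all $\gamma\in\cA(S)$.

If $S$ is countable, take the countably many arcs $\gamma_{x,y,n}$ with $x,y\in S$. Suppose that $S$ has uncountable cardinality $\mu$. By enumerating $S$ and saturating the initial segments, we obtain an increasing chain $(S_\alpha)_{\alpha\leq\mu}$ of saturated sets, with unions at limit ordinals, such that $S_0=\emptyset$, $S_\mu=S$, and $S_\alpha$ has cardinality less than $\mu$ for $\alpha<\mu$. By the induction hypothesis we have families $\cA(S_{\alpha+1})=\bigcup_k\cA_{\alpha,k}$. Allowing empty families, we may assume that $\cA_{\alpha,k}$ is $1/k$-separated.

For $k,m\in\N$ and a non-degenerate compact interval $J$ with rational endpoints, consider the family
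\[
\bigl\{\gamma|_J\colon \alpha<\mu,\ \gamma\in\cA_{\alpha,k},\ J\subset I_\gamma,\ d(\gamma(J),S_\alpha)\geq1/m\bigr\},
\]
where the distance to the empty set is infinite. Two members coming from the same $\alpha$ are at distance at least $1/k$. Two members coming from $\alpha<\beta$ are at distance at least $1/m$, because the first lies in $\overline{S_\beta}$. So the union $\cA(S)$ of these countably many families is $\sigma$-separated.

Let $f$ be Lipschitz with $\|f\circ\gamma\|_L\leq1$ for all $\gamma\in\cA(S)$. We show by transfinite induction that $f$ is $1$-Lipschitz on $\overline{S_\alpha}$ for all $\alpha\leq\mu$. Limit steps follow from continuity. Assume the assertion for some $\alpha<\mu$, take $\gamma\in\cA(S_{\alpha+1})$ and put $C=\gamma^{-1}(\overline{S_\alpha})$. Then $f\circ\gamma$ is $1$-Lipschitz on the closed set $C$. It is also $1$-Lipschitz on every interval $J\subset I_\gamma\setminus C$ as above, since $\gamma|_J\in\cA(S)$, and hence on the closure of each component of $I_\gamma\setminus C$. Splitting an interval at its first and last points in $C$, we get $\|f\circ\gamma\|_L\leq1$. By the choice of $\cA(S_{\alpha+1})$, the function $f$ is $1$-Lipschitz on $\overline{S_{\alpha+1}}$.
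\end{proof}

Next we make a map steep, in prescribed directions, along a separated family of arcs. Uniformly small perturbations of this kind are common in the study of typical Lipschitz maps; see \cite{bt,dm}.

\begin{lemma}\label{lem:steep}
Let $X$ be a Banach space with a seminorm $\nu\leq\|\cdot\|$ such that $B_X$ is the closed convex hull of $V=\{v\in B_X\colon\nu(v)=1\}$. Let $M$ be a length space, let $\cB$ be a separated family of arcs in $M$, and let $P\subset M$ have finite intersection with every compact set. Given $F\colon M\to X$ with $\|F\|_L<1$ and $0<\delta<1$, there is a $1$-Lipschitz map $\widetilde F\colon M\to X$ with the following properties:
\begin{enumerate}[(a)]
\item $\widetilde F=F$ on $P$, and $\|\widetilde F-F\|_\infty\leq\delta$;
\item for every $\gamma\in\cB$ there are $t_0<\dots<t_l$ in $I_\gamma$ such that
\[
\sum_{k=1}^l\nu\bigl(\widetilde F(\gamma(t_k))-\widetilde F(\gamma(t_{k-1}))\bigr)\geq(1-\delta)|I_\gamma|.
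\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cB$ be $r$-separated. Put $c=\max\{\|F\|_L,1-\delta/2\}$, choose $0<\eps<1-c$, and put $L=c/(1-\eps)<1$ and $\theta=(1-L)/3$.

Fix $\gamma\in\cB$. The closed sets
\[
C_m=\{t\in I_\gamma\colon d(\gamma(s),\gamma(t))\geq(1-\eps)|s-t|\text{ for all }s\in I_\gamma,\ |s-t|<1/m\}
\]
increase to a set of full measure, by (F2). Also, $\gamma^{-1}(P)$ is finite. Hence there are $m$ and finitely many pairwise disjoint compact intervals $J_i\subset I_\gamma\setminus\gamma^{-1}(P)$, of length less than $1/m$, such that the sets $K_i=J_i\cap C_m$ are non-empty and $\sum_i|K_i|\geq(1-\delta/2)|I_\gamma|$. The compact sets $\gamma(K_i)$ are pairwise disjoint and miss the closed set $P$. Choose $0<R\leq\min\{\delta/3,r/2\}$, depending on $\gamma$, such that the open sets
\[
U_{\gamma,i}=\{x\in M\colon d(x,\gamma(K_i))<R\}
\]
are pairwise disjoint and miss $P$. Put $\sigma=Re^{-1/\theta}$.

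There is a continuous piecewise affine path $\varphi\colon I_\gamma\to X$, with finitely many pieces and velocities in $cV$, such that $\|\varphi-F\circ\gamma\|_\infty\leq\sigma$. Indeed, divide $I_\gamma$ into intervals of equal length $\tau$. The increment of $F\circ\gamma$ on each of them lies in $c\tau B_X$, so it is within $\tau^2$ of $c\tau\sum_k\lambda_kv_k$ for some finite convex combination of elements of $V$. Start $\varphi$ at the same point as $F\circ\gamma$ and, on each interval, let it move with velocity $cv_k$ for time $\lambda_k\tau$. The error is at most $(|I_\gamma|+2)\tau$.

The map $\gamma^{-1}$ is $(1-\eps)^{-1}$-Lipschitz on $\gamma(K_i)$. By McShane's theorem and truncation, it extends with this constant to $u_i\colon M\to I_\gamma$. Lemma \ref{lem:cutoff}, with $\Gamma=\gamma(K_i)$ and $\Phi=\varphi\circ u_i$, gives a $1$-Lipschitz map $F_{\gamma,i}$ such that $F_{\gamma,i}=F$ outside $U_{\gamma,i}$, $\|F_{\gamma,i}-F\|_\infty\leq\delta$, and $F_{\gamma,i}\circ\gamma=\varphi$ on $K_i$.

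Do this for all $\gamma\in\cB$. All the sets $U_{\gamma,i}$ are pairwise disjoint, so we may define $\widetilde F=F_{\gamma,i}$ on $U_{\gamma,i}$ and $\widetilde F=F$ elsewhere. Then (a) holds. If $\{x,y\}$ meets at most one of these sets, clearly $\|\widetilde F(x)-\widetilde F(y)\|\leq d(x,y)$. If it meets two, then by connectedness every curve from $x$ to $y$ contains a point $z$ lying in none of them. Thus $\|\widetilde F(x)-\widetilde F(y)\|\leq d(x,z)+d(z,y)$, which is at most the length of the curve. As $M$ is a length space, $\widetilde F$ is $1$-Lipschitz.

Finally, fix $\gamma$. For each $i$ and each piece $I$ of $\varphi$ meeting $K_i$, let $a$ and $b$ be the first and last points of $I\cap K_i$. Then $\nu(\widetilde F(\gamma(b))-\widetilde F(\gamma(a)))=c(b-a)$. The intervals $[a,b]$ have disjoint interiors and cover $\bigcup_iK_i$. Since $c(1-\delta/2)\geq1-\delta$, their endpoints satisfy (b).
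\end{proof}

We now iterate this procedure in order to divide the metric into infinitely many parts. The essential point is that each part still separates all pairs of points.

\begin{lemma}\label{lem:split}
Let $\cA$ be a $\sigma$-separated family of arcs in a length space $M$. Then there are metrics $\rho_n$ on $M$ and functions $h_n\in\Lip(M,\R)$, $n\in\N$, such that:
\begin{enumerate}[(a)]
\item $\sum_n\rho_n\leq d$;
\item $|h_n(x)-h_n(y)|<\rho_n(x,y)$ for all $n$ and all $x\neq y$;
\item for every $\gamma\in\cA$ and almost every $t\in I_\gamma$, there is $n$ with $|(h_n\circ\gamma)'(t)|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega=\{*\}\cup(\N\times M)$, and let $X$ be the $\ell_1$-sum of a sequence of copies of $\ell_\infty(\Omega)$. For $\xi=(\xi_n)_{n\geq1}\in X$ put $\nu(\xi)=\sup_n|\xi_n(*)|$. For $j\geq0$, let $X_j$ be the closed subspace of those $\xi$ with $\xi_n(i,z)=0$ for all $n$, all $z$ and all $i>j$. The ball of $X_j$ is the closed convex hull of its vectors with only one non-zero component. Each such vector is a convex combination of the two obtained by changing the value of that component at $*$ to $\pm1$. So Lemma \ref{lem:steep} applies to $(X_j,\nu)$.

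For $j\geq1$, define $\Lambda_j\colon M\to X_j$ by
\[
\Lambda_j(x)_n(j,z)=2^{-n-1}\bigl(d(x,z)-d(0,z)\bigr)\qquad(n\in\N,\ z\in M),
\]
all other coordinates being zero. Then $\Lambda_j(0)=0$ and $\|\Lambda_j(x)_n-\Lambda_j(y)_n\|=2^{-n-1}d(x,y)$, so $\|\Lambda_j\|_L=1/2$. Put $\eta_j=2^{-j^2}$ and $\tau_j=\sum_{i>j}\eta_i$, and note that $\tau_j/\eta_j\to0$. Choose separated families $\cB_j$ such that each $\gamma\in\cA$ belongs to infinitely many of them.

We construct $1$-Lipschitz maps $\Psi_j\colon M\to X_j$ vanishing at $0$, and increasing sets $P_j$ having finite intersection with every compact set. Start with $\Psi_0=0$ and $P_0=\{0\}$. At step $j$, the map
\[
F_j=(1-\eta_j)\Psi_{j-1}+\eta_j\Lambda_j
\]
satisfies $\|F_j\|_L<1$. Let $\Psi_j$ be given by Lemma \ref{lem:steep} for $X_j$, $\cB_j$, $P_{j-1}$, $F_j$ and $\delta=\eta_{j+1}$. To obtain $P_j$, add to $P_{j-1}$ the points $\gamma(t_k)$ of part (b) of that lemma, for all $\gamma\in\cB_j$. A compact set meets only finitely many arcs of $\cB_j$, so $P_j$ has the required property.

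By construction,
\[
\|F_j-\Psi_{j-1}\|_L\leq2\eta_j,\qquad\|\Psi_j-F_j\|_\infty\leq\eta_{j+1},\qquad\Psi_j=F_j\text{ on }P_{j-1}.
\]
Hence $(\Psi_j)$ converges pointwise to a $1$-Lipschitz map $\Psi\colon M\to X$. Summing these estimates, we see that $\Psi-F_j$ is the sum of a $2\tau_j$-Lipschitz map and a map bounded by $\tau_j$. We also see that $\Psi-\Psi_j$ is $2\tau_j$-Lipschitz on $P_j$.

Define $\rho_n(x,y)=\|\Psi(x)_n-\Psi(y)_n\|$ and $k_n(x)=\Psi(x)_n(*)$. Then (a) holds, $k_n(0)=0$, and $|k_n(x)-k_n(y)|\leq\rho_n(x,y)$. The map $\Psi_{j-1}$ vanishes at the coordinates used by $\Lambda_j$, so
\[
\rho_n(x,y)\geq2^{-n-1}\eta_j\,d(x,y)-2\tau_j\bigl(d(x,y)+1\bigr)\qquad\text{for every }j.
\]
If $x\neq y$, the right-hand side is positive for large $j$. Thus each $\rho_n$ is a metric.

Let $\gamma\in\cA$. For each $j$ with $\gamma\in\cB_j$, the points $t_0<\dots<t_l$ chosen at step $j$ give
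\[
\int_{I_\gamma}\sup_n|(k_n\circ\gamma)'|\geq\sum_{i=1}^l\nu\bigl(\Psi(\gamma(t_i))-\Psi(\gamma(t_{i-1}))\bigr)\geq(1-\eta_{j+1}-2\tau_j)|I_\gamma|.
\]
So the integral is at least $|I_\gamma|$. On the other hand, $\sum_n|(k_n\circ\gamma)'|\leq1$ almost everywhere by (a). Therefore, for almost every $t$ there is $n$ with $|(k_n\circ\gamma)'(t)|=1$.

It remains to get the strict inequality in (b). Take a measurable set $A\subset\R$ such that both $A$ and its complement meet every non-degenerate interval in positive measure, and put $\psi(s)=\int_0^s(2\chi_A-1)$. Then $|\psi(s)-\psi(s')|<|s-s'|$ for $s\neq s'$, and $|\psi'|=1$ outside a null set $Z$. Let $h_n=\psi\circ k_n$. Since $\rho_n$ is a metric, (b) holds whether or not $k_n(x)=k_n(y)$. A Lipschitz function $w$ on an interval has $w'=0$ almost everywhere on $w^{-1}(Z)$ (see \cite{sv}). Applying this to $w=k_n\circ\gamma$, we obtain (c) from the chain rule.
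\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\cA$ from Lemma \ref{lem:arcs}, and then $\rho_n$ and $h_n$ from Lemma \ref{lem:split}. For $b\in\ell_\infty$, the series $h_b=\sum_nb_nh_n$ converges pointwise and $\|h_b\|_L\leq\|b\|_\infty$. We claim that
\begin{equation}\label{eq:scalar}
\|g+h_b\|_L=\|g\|_L+\|b\|_\infty\qquad\text{for all }g\in\SA(M,\R),\ b\in\ell_\infty.
\end{equation}

For $\gamma\in\cA$, the sets $T_n(\gamma)=\{t\colon|(h_n\circ\gamma)'(t)|=1\}$ cover almost all of $I_\gamma$. If $t\in T_n(\gamma)$, then as $s\to t$ we have
\begin{equation}\label{eq:flat}
\sum_{m\neq n}\rho_m(\gamma(s),\gamma(t))\leq|s-t|-|h_n(\gamma(s))-h_n(\gamma(t))|=o(|s-t|).
\end{equation}
In particular,
\begin{equation}\label{eq:derivative}
(h_b\circ\gamma)'=b_n(h_n\circ\gamma)'\qquad\text{on }T_n(\gamma).
\end{equation}

Let $g\in\SA(M,\R)$ and $\lambda=\|g\|_L$, and take $p\neq q$ with $g(p)-g(q)=\lambda d(p,q)$. If \eqref{eq:scalar} fails, there are $n$ and $\kappa>0$ such that $\|g+h_b\|_L\leq\lambda+|b_n|-2\kappa$. Choose $\omega=\pm1$ with $b_n=\omega|b_n|$, and consider the Lipschitz function
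\[
f=g+\kappa\omega h_n+\kappa\rho_n(\cdot,q).
\]
We show that $|(f\circ\gamma)'|\leq\lambda$ almost everywhere, for each $\gamma\in\cA$. On $T_m(\gamma)$ with $m\neq n$, the last two summands of $f$ have derivative zero along $\gamma$, by \eqref{eq:flat}, so the bound is clear. At almost every $t\in T_n(\gamma)$, write $v=(g\circ\gamma)'(t)$ and $e=\omega(h_n\circ\gamma)'(t)=\pm1$. By \eqref{eq:derivative},
\[
ev+|b_n|=e\,((g+h_b)\circ\gamma)'(t)\leq\lambda+|b_n|-2\kappa.
\]
Hence $-\lambda\leq ev\leq\lambda-2\kappa$, that is, $|v+\kappa e|\leq\lambda-\kappa$. As $\rho_n(\cdot,q)$ is $1$-Lipschitz, again $|(f\circ\gamma)'(t)|\leq\lambda$.

Lemma \ref{lem:arcs} now gives $\|f\|_L\leq\lambda$. However, by Lemma \ref{lem:split}(b),
\[
f(p)-f(q)=\lambda d(p,q)+\kappa\bigl(\omega(h_n(p)-h_n(q))+\rho_n(p,q)\bigr)>\lambda d(p,q).
\]
This contradiction proves \eqref{eq:scalar}.

To pass to $Y$, relabel the functions $h_n$ as $h_{n,m}$ with $n,m\in\N$, and let $(y_m)$ be dense in $S_Y$. For $a\in\ell_\infty$ define
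\[
H_a(x)=\sum_{n,m}a_nh_{n,m}(x)\,y_m.
\]
Then $a\mapsto H_a$ is linear and $\|H_a\|_L\leq\|a\|_\infty$. If $G\in\SA(M,Y)$, the Hahn--Banach theorem provides $y^*\in S_{Y^*}$ such that $y^*\circ G\in\SA(M,\R)$ and $\|y^*\circ G\|_L=\|G\|_L$. By \eqref{eq:scalar},
\[
\|G+H_a\|_L\geq\|y^*\circ G+y^*\circ H_a\|_L=\|G\|_L+\sup_{n,m}|a_ny^*(y_m)|=\|G\|_L+\|a\|_\infty.
\]
The case $G=0$ shows that $a\mapsto H_a$ is an isometry, and its range is the required subspace $E$.
\end{proof}

We can now compute the distances announced in the introduction.

\begin{corollary}\label{cor:dist}
Let $M$, $Y$ and $E$ be as in Theorem \ref{th:main}. Then
\[
\dist(G+H,\SA(M,Y))=\|H\|_L\qquad\text{for all }G\in\SA(M,Y),\ H\in E.
\]
In particular, every norm-one element of $E$ is at distance $1$ from $\SA(M,Y)$. Moreover, the quotient map onto $\Lip(M,Y)/E$ is injective on $\SA(M,Y)$, with $2$-Lipschitz inverse.
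\end{corollary}

\begin{proof}
Let $K\in\SA(M,Y)$ and $r=\|G+H-K\|_L$. Applying the theorem twice,
\[
\|G\|_L+\|H\|_L=\|G+H\|_L\leq\|K\|_L+r,\qquad
\|K\|_L+\|H\|_L=\|K-H\|_L\leq\|G\|_L+r.
\]
Adding, we get $\|H\|_L\leq r$, with equality for $K=G$. It follows also that $\|G-K\|_L\leq2\|G-K+H\|_L$ for every $H\in E$, which is the last assertion.
\end{proof}

\section{A characterisation of length spaces}\label{sec:category}

We turn to arbitrary range spaces and to the converse of the non-density theorem.

\begin{theorem}\label{th:category}
Let $M$ be a complete pointed metric space and let $Y$ be a Banach space. The following assertions are equivalent:
\begin{enumerate}[(i)]
\item $M$ is a length space.
\item For every $F\in\Lip(M,Y)$ and every $t>0$,
\[
\sup_{\|H\|_L\leq t}\dist(F+H,\SA(M,Y))\geq\frac t2.
\]
\item $\SA(M,Y)$ is nowhere dense in $\Lip(M,Y)$.
\item $\SA(M,Y)$ is meagre in $\Lip(M,Y)$.
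\end{enumerate}
\end{theorem}

The implication (iv)$\Rightarrow$(i) comes from the next proposition. For compact $M$ it can be deduced from the fact that non-local maps strongly attain their norm \cite[Lemma 3.13]{cgmr}; see also \cite[Section 2.3]{cj}. We replace compactness by the Baire category argument behind the Deville--Godefroy--Zizler variational principle \cite[Section I.2]{dgz}.

\begin{proposition}\label{prop:residual}
If $M$ is complete and is not a length space, then $\SA(M,Y)$ is residual in some non-empty open subset of $\Lip(M,Y)$.
\end{proposition}

\begin{proof}
Write $S_F(x,y)=\|F(x)-F(y)\|/d(x,y)$. By (F3), there are $p_0\neq q_0$ and $R>s>d(p_0,q_0)/2$ with $B(p_0,R)\cap B(q_0,R)=\emptyset$. Put $a=R-s$, $b=2s$ and
\[
W=\{(x,y)\colon a\leq d(x,y)\leq b\}.
\]
Let $\cU$ be the set of those $F\in\Lip(M,Y)$ for which the supremum of $S_F$ over the pairs of distinct points outside $W$ is less than $\|F\|_L$, with $\sup\emptyset=0$. This set is open. To see that it is non-empty, consider
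\[
f=(s-d(\cdot,p_0))^+-(s-d(\cdot,q_0))^+.
\]
If $d(x,y)<a$, one of the two terms vanishes at both $x$ and $y$. As $|f|\leq s$, it follows that $S_f\leq1$ outside $W$, whereas $S_f(p_0,q_0)=2s/d(p_0,q_0)>1$. So $(f-f(0))v\in\cU$ for every $v\in S_Y$.

Fix $0<r<a/4$. Say that a pair is \emph{$r$-close} to $(p,q)$ if one of its points lies in $B(p,r)$ and the other in $B(q,r)$. Let $\cU_r$ consist of those $F\in\cU$ for which there is $(p,q)\in W$ such that
\[
\sup\{S_F(x,y)\colon(x,y)\in W\text{ is not $r$-close to }(p,q)\}<\|F\|_L.
\]
This set is open, and we claim that it is dense in $\cU$. Given $F\in\cU$ and $\eta>0$, put $Q(x,y)=S_F(x,y)+\eta r/d(x,y)$. Choose $(p,q)\in W$ with $Q(p,q)>\sup_WQ-\eta r/b$, and $v\in S_Y$ with $F(p)-F(q)=\|F(p)-F(q)\|v$. Define
\[
u=(r-d(\cdot,p))^+-(r-d(\cdot,q))^+,\qquad G=F+\eta(u-u(0))v.
\]
Then $\|G-F\|_L\leq2\eta$ and $S_G(p,q)=Q(p,q)+\eta r/d(p,q)>\sup_WQ$. Since $2r<a$, a pair $(x,y)\in W$ which is not $r$-close to $(p,q)$ has at most one point in $B(p,r)\cup B(q,r)$. For such a pair, $S_G(x,y)\leq Q(x,y)$. Thus $G\in\cU_r$ when $\eta$ is small enough that $G\in\cU$. This proves the claim.

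Take $r_n\downarrow0$ with $r_1<a/4$. It remains to show that every $F\in\bigcap_n\cU_{r_n}$ strongly attains its norm. Let $(p_n,q_n)$ witness that $F\in\cU_{r_n}$, and choose pairs with $S_F(x_j,y_j)\to\|F\|_L$. For each $n$, these pairs eventually belong to $W$ and are $r_n$-close to $(p_n,q_n)$. Interchanging $x_j$ and $y_j$ where necessary, we may assume that eventually $x_j\in B(p_1,r_1)$ and $y_j\in B(q_1,r_1)$. The balls $B(p_n,r_n)$ and $B(q_n,r_n)$ are at distance greater than $2r_1$, so each of the sequences $(x_j)$ and $(y_j)$ eventually stays in one of them. Hence both are Cauchy. Their limits are at distance at least $a$, and $F$ attains its norm at them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:category}]
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear, and (iv)$\Rightarrow$(i) follows from Proposition \ref{prop:residual} and Baire's theorem.

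Assume (i), and let $h=\sum_nh_n$, with the notation of the scalar part of the proof of Theorem \ref{th:main}. By \eqref{eq:derivative}, $|(h\circ\gamma)'|=1$ almost everywhere for every $\gamma\in\cA$. Lemma \ref{lem:arcs} therefore gives
\[
\max_\pm\|g\pm sh\|_L=\|g\|_L+|s|\qquad\text{for all }g\in\Lip(M,\R),\ s\in\R.
\]
Given $F$, $t$ and $\eps>0$, take $y^*\in S_{Y^*}$ with $\|y^*\circ F\|_L>\|F\|_L-\eps$, and $y\in Y$ with $\|y\|=t$ and $|y^*(y)|>t-\eps$. After changing the sign of $y$ if necessary, the map $H=h(\cdot)y$ satisfies $\|H\|_L=t$ and $\|F+H\|_L\geq\|F\|_L+t-2\eps$.

Let $G\in\SA(M,Y)$ and $r=\|F+H-G\|_L$. Compose with a norm-one functional which norms an increment at which $G$ attains its norm. Then \eqref{eq:scalar} gives $\|G-H\|_L\geq\|G\|_L$. Consequently,
\[
\|F\|_L+r\geq\|G-H\|_L\geq\|G\|_L\geq\|F\|_L+t-2\eps-r.
\]
So $r\geq t/2-\eps$, and (ii) follows.
\end{proof}

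The following example shows that, for every length space, the constant $1/2$ in (ii) is the best one valid for all $Y$. It also shows that Theorem \ref{th:main} fails for some non-separable $Y$.

\begin{example}
Let $Y=c_0(I)$, where $I$ is uncountable and of cardinality greater than the density character of $M$. Then
\[
\dist(F,\SA(M,Y))\leq\tfrac12\|F\|_L\qquad\text{for every }F\in\Lip(M,Y).
\]
Indeed, elements of $Y$ have countable support, so some coordinate $i\in I$ vanishes on $F(M)$. The map $G=\frac12(F+\|F\|_L\,d(\cdot,0)e_i)$ satisfies $\|G\|_L=\|F-G\|_L=\frac12\|F\|_L$, and it attains its norm at every pair $(x,0)$ with $x\neq0$.
\end{example}

\begin{remark}
In the last step of the proof of Theorem \ref{th:main}, $y^*$ may be taken to be an extreme point of $B_{Y^*}$. So the theorem holds whenever a countable subset of $S_Y$ norms all such points, as happens for every $C(K)$. We have not determined exactly which non-separable spaces $Y$ satisfy its conclusion.
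\end{remark}

\section{Weak density and finite sums}\label{sec:weak}

In spite of the previous results, $\SA(M,Y)$ is always large in two other senses. For $Y=\R$, part (a) below is essentially \cite[Theorem 4.1]{ccgmr}, which implies that the linear span of $\SA(M,\R)$ is dense.

\begin{theorem}\label{th:weak}
Let $M$ be a complete pointed metric space, let $Y$ be a Banach space and let $F\in\Lip(M,Y)$.
\begin{enumerate}[(a)]
\item $F$ is the weak limit of a sequence $(G_n)$ in $\SA(M,Y)$ with $\|G_n\|_L=\|F\|_L$.
\item If $n\geq3$ and $\|F\|_L<1-2/n$, then $F=\frac1n(G_1+\dots+G_n)$ with $G_i\in\SA(M,Y)$ and $\|G_i\|_L\leq1$.
\end{enumerate}
In particular, every element of $\Lip(M,Y)$ is a sum of three elements of $\SA(M,Y)$.
\end{theorem}

As in \cite{ccgmr,kms}, we modify $F$ on small disjoint balls. The next lemma takes the place of the extension argument used there.

\begin{lemma}\label{lem:bump}
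Let $F\in\Lip(M,Y)$ with $\|F\|_L<1$, let $x_0\in M'$ and let $0<r<d(x_0,0)$. There is $K\in\Lip(M,Y)$ of norm one which attains its norm at two points of $B(x_0,r)$, agrees with $F$ outside this ball, and satisfies $\|K-F\|_\infty\leq4r$.
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $c=\|F\|_L+3\theta<1$. Lemma \ref{lem:cutoff}, with $\Gamma=\{x_0\}$, $\Phi\equiv F(x_0)$ and $R=r$, gives a $c$-Lipschitz map $\widetilde F$ which is constant on $B(x_0,\sigma)$. Take $x_1$ such that $t=d(x_0,x_1)$ satisfies $0<t<\sigma$ and $c+t/(\sigma-t)\leq1$. For $v\in S_Y$, put $K=\widetilde F+(t-d(\cdot,x_0))^+v$.

The difference quotients of $K$ are at most $1$ on pairs inside $B(x_0,\sigma)$ and on pairs outside $B(x_0,t)$. Any other pair is at distance at least $\sigma-t$, so its quotient is at most $c+t/(\sigma-t)\leq1$. The quotient at $(x_0,x_1)$ equals $1$, and the remaining assertions are clear.
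\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
Suppose first that $M'$ is finite. Then compact subsets of $M$ are countable, so $M$ is purely $1$-unrectifiable. By \cite[Theorem C]{agpp}, the Lipschitz-free space over such a complete space has the Radon--Nikod\'ym property. Bourgain's theorem \cite[Theorem 5]{bou} then implies that $\SA(M,Y)$ is residual in $\Lip(M,Y)$, as explained before \cite[Theorem 3.1]{ccgmr}. Norm approximation and rescaling give (a). By Baire's theorem, there are arbitrarily small maps $D$ such that both $F+D$ and $F-(n-1)D$ belong to $\SA(M,Y)$. This gives (b).

Suppose now that $M'$ is infinite. Then there is a sequence of pairwise disjoint balls $B(x_j,r_j)$, centred at cluster points and not containing $0$.

For (a), we may assume that $\|F\|_L=1$. Let $G_j$ be given by Lemma \ref{lem:bump} for $(1-1/j)F$ and $B(x_j,r_j)$. The maps $G_j-(1-1/j)F$ form a bounded sequence with pairwise disjoint supports. Such sequences are weakly null in $\Lip(M,Y)$ by \cite[Lemma 1.5]{ccgmr}, so $G_j\to F$ weakly.

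For (b), take $0<r\leq\min_{j\leq n}r_j$, and let $K_j$ be given by Lemma \ref{lem:bump} for $F$ and $B(x_j,r)$, $1\leq j\leq n$. Put $D_j=K_j-F$ and
\[
G_i=F+D_i-\frac1{n-1}\sum_{j\neq i}D_j.
\]
The mean of these maps is $F$. On a pair of points which meets at most one of the $n$ balls, $G_i$ agrees either with $K_i$ or with $(nF-K_j)/(n-1)$ for some $j\neq i$. The norm of the latter map is at most $(n\|F\|_L+1)/(n-1)<1$. On a pair which meets two balls, with centres $x_j$ and $x_k$, the difference quotient of $G_i$ is at most
\[
\|F\|_L+\frac{8r}{d(x_j,x_k)-2r}<1,
\]
provided that $r$ was chosen small enough. So $\|G_i\|_L\leq1$. Since $G_i=K_i$ on $B(x_i,r)$, we have $G_i\in\SA(M,Y)$.

The last assertion follows from (b) with $n=3$, by homogeneity.
\end{proof}

We finish by checking that both the bound $1-2/n$ and the number three are optimal.

\begin{remark}
Let $M$, $Y$ and $E$ be as in Theorem \ref{th:main}. Suppose that $H\in E$ is the mean of $G_1,\dots,G_n\in\SA(M,Y)$, ordered so that $G_1$ has the largest norm. Then
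\[
\|G_1\|_L+n\|H\|_L=\|G_1-nH\|_L=\|G_2+\dots+G_n\|_L\leq(n-1)\|G_1\|_L.
\]
Hence $\|H\|_L\leq(1-2/n)\|G_1\|_L$. For $n=2$ this forces $H=0$. Thus the identity $\SA(M,\R)-\SA(M,\R)=\Lip(M,\R)$, obtained in \cite[Remark 4.4]{ccgmr} when the free space has the Radon--Nikod\'ym property, fails for every length space.
\end{remark}

\end{document}
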